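\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,booktabs,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Gt}{\widetilde\Gamma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\df}{df}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Dimension-free design sensitivity]{Dimension-Free Design Sensitivity in Matched Observational Studies with Many Outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sensitivity analysis with many outcomes usually tests a linear combination of them, and pays for finding that combination with a larger critical value or a planning sample. Neither cost is negligible when the number of outcomes $K$ is comparable to the number of matched pairs $I$. We show that the combination need not be found. Our test regresses treatment on the outcomes and rejects when the residual sum of squares is smaller than bounded hidden bias allows. It is valid in finite samples under Rosenbaum's model for every $K$. If the effect has Mahalanobis size $\tau$, then under moment conditions its design sensitivity is at least $(\tau+\sqrt{1+\tau^2})^2$, whatever the limit of $K/I$ in $[0,1)$. We prove that no test can guarantee more, and that this value is exactly optimal for Normal outcomes with unknown covariance when $K$ is close to $I$. When $K>I$, nothing can be guaranteed unless the covariance is restricted, and we give a ridge version of the test for that case. For weak effects the log design sensitivity is about $2\tau$. In contrast, when $K/I$ has a positive limit, no split-sample test based on a sum statistic can guarantee more than order $\tau^2\log(1/\tau)$, however its scores are learned.
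\end{abstract}

\keywords{Design sensitivity; High-dimensional outcomes; Hotelling's test; Minimax testing; Sample splitting; Sensitivity analysis}

\maketitle

\section{Many Outcomes and Unmeasured Confounding}

\subsection{How many outcomes can a sensitivity analysis afford?}

An exposure such as childhood poverty may affect diet, blood pressure, physical activity and much else, and a cohort study may record hundreds of such outcomes. This is an opportunity, because a combination of outcomes can be much less sensitive to hidden bias than any single outcome. The difficulty is that the right combination is unknown.

Two remedies are in use. The first searches over combinations on the whole sample and enlarges the critical value (Fogarty and Small, 2016; Rosenbaum, 2016; Cohen et al., 2020). The second chooses what to test on a planning sample and tests it on the remaining data (Heller et al., 2009; Zhao et al., 2018; Chen et al., 2023). Bekerman et al.\ (2026) asked whether powerful sensitivity analysis is possible when outcomes are numerous. They proved that the two remedies have the same design sensitivity for a fixed number of outcomes, and their simulations increasingly favor splitting as that number grows. Other recent work tunes the size of the split (Yin and Small, 2026; Gui et al., 2026) or refines the model of hidden bias (Frazier et al., 2026). Heller et al.\ (2010) gave a sensitivity analysis for the cross-match test with high-dimensional outcomes in two unmatched groups. To our knowledge, none of this work answers the following question. If the number of outcomes is a fixed fraction of the number of matched pairs, how much insensitivity to bias can be retained, and by what test?

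\subsection{A new test that does not choose a combination}

Suppose there are $I$ pairs and $K$ outcomes, and that the treated-minus-control differences have mean $\theta$ and covariance $\Sigma$. Write $\tau^2=\theta^\top\Sigma^{-1}\theta$. We show that, under moment conditions, the largest design sensitivity that any test can guarantee is
\begin{equation}\label{eq:main}
\Gt(\tau)=\bigl(\tau+\sqrt{1+\tau^2}\bigr)^2
\end{equation}
when $K/I$ tends to any limit below one, and is $1$ when the limit exceeds one (Corollary~\ref{cor:minimax}). Thus the best guarantee does not deteriorate as outcomes are added until they outnumber the pairs.

The value \eqref{eq:main} is attained by a test that needs one least squares fit. Bounded hidden bias leaves a known amount of randomness in every treatment assignment. If the treatment has no effect, a regression of the assignments on the outcomes cannot remove much more than $K$ degrees of freedom of that randomness. We reject when too little remains. Theorem~\ref{thm:valid} proves validity, Theorem~\ref{thm:ds} gives the design sensitivity, and Theorem~\ref{thm:opt} proves optimality. Theorem~\ref{thm:split} shows that better learning on a planning sample cannot reproduce this performance. As an example, take independent Normal outcomes with $\tau=1/2$, effects in an unknown direction, and $K=I/4$. The new test has design sensitivity $2.62$. A linear combination chosen on a quarter of the pairs attains at most about $1.75$, and Scheff\'e projections at most $1.60$.

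Several ingredients are known. The statistic is equivalent to Hotelling's $T^2$ and to an adjusted $R^2$. Dicker (2014) and Kong and Valiant (2018) showed that explained variance can be estimated when regression coefficients cannot. The distance from a random sign vector to a fixed subspace was studied by Tao and Vu (2006). Our contribution is to calibrate this statistic under hidden bias and to show that the resulting sensitivity analysis is optimal.

\section{Hidden Bias in Matched Pairs}

\subsection{Outcomes and assignments}

Pair $i$ has members $j=1,2$ with treatment indicators $Z_{i1}+Z_{i2}=1$, potential outcomes $r_{Tij},r_{Cij}\in\R^K$, and observed outcomes $R_{ij}$. Larger matched sets are treated in Appendix~\ref{app:sets}. Put
\[
V_i=Z_{i1}-Z_{i2},\qquad D_i=R_{i1}-R_{i2},\qquad Y_i=V_iD_i .
\]
Each coordinate of $D_i$ may first be replaced by an odd score, such as Huber's. Let $D$ and $Y$ be the $I\times K$ matrices with rows $D_i^\top$ and $Y_i^\top$. We test Fisher's null hypothesis $H_0$ that $r_{Tij}=r_{Cij}$ for all $i,j$. Inference is conditional on the pairing, the potential outcomes and all covariates, so $D$ is fixed under $H_0$. We write $\Id$ for an identity matrix, $|\cdot|$ for the Euclidean norm, and $\preceq$ for the semidefinite order.

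\subsection{Sensitivity analysis and design sensitivity}

The model of Rosenbaum (2002, \S4) with parameter $\Gamma\ge1$ states that
\begin{equation}\label{eq:model}
V_1,\dots,V_I\text{ are independent},\qquad |\E V_i|\le\kappa:=\frac{\Gamma-1}{\Gamma+1}.
\end{equation}
We write $m=\E V$ and $v=1-\kappa^2$. A test is a function $\phi(Y)\in[0,1]$. Its \emph{size at $\Gamma$} is the supremum of $\E\phi$ over all $D$ and all laws of $V$ satisfying \eqref{eq:model}. Our lower bounds also cover tests that use the pair averages or the labels $j=1,2$, since these can be generated independently of $Y$ under both hypotheses.

Power is evaluated when there is an effect and no bias. Then $Y_1,\dots,Y_I$ are independent draws from a law $P$ with mean $\theta$ and positive definite covariance $\Sigma$. We call $(\theta^\top\Sigma^{-1}\theta)^{1/2}$ its \emph{effect size}. Both $K$ and $P$ may change as $I\to\infty$. Following Rosenbaum (2004), a sensitivity analysis has design sensitivity \emph{at least} $\Gamma_0$ if its power tends to one at each fixed $\Gamma<\Gamma_0$. It has design sensitivity \emph{exactly} $\Gamma_0$ if, in addition, its power tends to zero at each $\Gamma>\Gamma_0$.

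\section{Linear Combinations in High Dimensions}\label{sec:linear}

\subsection{Searching on the whole sample}

For weights $\lambda\in\R^K$ and biases $m$, the usual standardized deviate is
\[
\frac{\lambda^\top D^\top(V-m)}{\{\sum_i(1-m_i^2)(\lambda^\top D_i)^2\}^{1/2}} .
\]
The analysis is a game in which the researcher maximizes over $\lambda$ and nature minimizes over $m\in[-\kappa,\kappa]^I$. One move available to nature is $m=\kappa V$, which favors the realized assignment in every pair. The largest squared deviate is then $|\Pi V|^2/\Gamma$, where $\Pi$ projects onto the column space of $D$. Hence the Scheff\'e test of Rosenbaum (2016) can reject only if
\begin{equation}\label{eq:scheffe}
\Gamma\le|\Pi V|^2/\chi^2_{K,1-\alpha}.
\end{equation}
The right side is at most about $I/K$, however large the effect.

\subsection{Searching on a planning sample}

Splitting avoids the large critical value but incurs estimation error. Let $Y_i\sim N(\theta,\Id)$, with $\theta$ uniform on the sphere of radius $\tau$. Suppose $K/I\to\rho>0$ and that the planning sample has $\zeta I$ pairs, with mean $\bar Y$. Then $\theta^\top\bar Y\to\tau^2$ and $|\bar Y|^2\to\tau^2+\rho/\zeta$ in probability. Given the planning sample, the component of $\theta$ orthogonal to $\bar Y$ has a uniformly distributed direction. So every unit vector $\hat\lambda$ chosen from the planning sample satisfies
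\begin{equation}\label{eq:split}
\hat\lambda^\top\theta\le\frac{\tau^2}{\sqrt{\tau^2+\rho/\zeta}}+o_p(1).
\end{equation}
A weak effect of size $\tau$ therefore reaches the analysis sample as an effect of order $\tau^2$.

\section{A Residual Test of the Global Null Hypothesis}

\subsection{Method description}

Fix $\Gamma\ge1$ and a critical value $z>0$. The \emph{residual test} proceeds as follows.
\begin{enumerate}[label=\textbf{Step \arabic*:},leftmargin=*]
\item Using $D$ but not $V$, choose a symmetric $I\times I$ matrix with $0\preceq A\preceq\Id$.
\item Compute
\[
Q=V^\top AV,\qquad \sigma^2=4\kappa^2v\sum_iA_{ii}^2+2v^2\sum_{i\ne j}A_{ij}^2 .
\]
\item Reject $H_0$ if
\begin{equation}\label{eq:test}
Q<v\tr A-z\sigma-vz^2 .
\end{equation}
\end{enumerate}

\begin{theorem}\label{thm:valid}
For every $I$, $K$ and $\Gamma$, the residual test has size at most $1/(1+z^2)$. For fixed $\Gamma$, along any sequence of null distributions with $\sigma\to\infty$, its rejection probability is at most $\Phi(-z)+o(1)$.
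\end{theorem}

\textit{Proof.} The argument starts from
$\E Q=\sum_iA_{ii}(1-m_i^2)+m^\top Am\ge v\tr A$
and shows that nature can inflate the variance of $Q$ only by also raising its mean. See Appendix~\ref{app:proofs}. \qed

\medskip
Thus $z=\{(1-\alpha)/\alpha\}^{1/2}$ gives level $\alpha$ in finite samples, and the standard Normal quantile gives level $\alpha$ asymptotically. For $\Gamma>1$, the condition $\sigma\to\infty$ is equivalent to $\tr A^2\to\infty$. Nothing is assumed about the outcomes.

The \emph{least squares version} of the test takes $A=A_0:=\Id-\Pi$. Then $Q$ is the residual sum of squares from regressing $V$ on $D$, and $1-Q/\tr A$ is the adjusted $R^2$. The test rejects when the adjusted $R^2$ is significantly larger than $\kappa^2$. To allow $K\ge I$, define for $t>0$
\[
A_t=\Id-D(D^\top D+tI\,\Id)^{-1}D^\top .
\]
For all $t\ge0$,
\begin{equation}\label{eq:ridge}
V^\top A_tV=\min_{\lambda}\Bigl\{\sum_i(1-\lambda^\top Y_i)^2+tI|\lambda|^2\Bigr\}.
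\end{equation}
The \emph{ridge version} with parameter $\varepsilon\in(0,1)$ uses the smallest $t\ge0$ for which $\tr A_t\ge\varepsilon I$.

\subsection{Design sensitivity}

Let $M=\Sigma+\theta\theta^\top$ and $W=M^{-1/2}Y_1$. A sequence of laws is \emph{regular} if the following hold.
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item $\E(u^\top W)^4$ is bounded uniformly over $I$ and unit vectors $u$.
\item $\E|W^\top BW-\tr B|=o(I)$ uniformly over $0\preceq B\preceq\Id$ with $\tr B\le I$.
\end{enumerate}
Condition (A2) is automatic when $K=o(I)$. Both conditions hold, for any $K$, when $Y_1$ is an invertible linear transformation of independent variables with bounded kurtosis, since then $\Var(W^\top BW)=O(1+\tr B^2)=O(I)$. In particular, all Normal laws are regular. No sparsity is assumed, and $\Sigma$ may be arbitrarily ill conditioned. For $\nu\ge0$, let $\df(\nu)=\tr\{M(M+\nu\Id)^{-1}\}$.

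\begin{theorem}\label{thm:ds}
Fix $\tau>0$ and $z>0$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item For regular laws with effect size at least $\tau$ and $\limsup K/I<1$, the least squares version has design sensitivity at least $\Gt(\tau)$.
\item For Normal laws with effect size $\tau$ and $I-K\to\infty$, it has design sensitivity exactly $\Gt(\tau)$.
\item Let the laws be regular and $K$ arbitrary. Suppose that some $\nu=\nu_I\ge0$ satisfies $\limsup\df(\nu)/I<1-\varepsilon$ and $\theta^\top(\Sigma+\nu\Id)^{-1}\theta\ge\tau^2$. Then the ridge version has design sensitivity at least $\Gt(\tau)$.
\end{enumerate}
\end{theorem}

\textit{Proof.} We show in Appendix~\ref{app:proofs} that $Q/\tr A\le1/(1+\tau^2)+o_p(1)$, with equality in case (b). The inequality $1/(1+\tau^2)<v$ is equivalent to $\Gamma<\Gt(\tau)$. \qed

\subsection{Optimality among all tests}

\begin{theorem}\label{thm:opt}
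Fix $\tau>0$ and $\Gamma\ge1$, and let $\phi$ be any test with size at most $\alpha$ at $\Gamma$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If $\Gamma\ge\Gt(\tau)$, then for any $K=K_I$ there is a regular sequence of laws with effect size $\tau$ at which the power is at most $\alpha$.
\item If $\Gamma>\Gt(\tau)$ and $0\le I-K=o(\sqrt I)$, the infimum of the power over Normal laws with effect size $\tau$ is at most $\alpha+o(1)$.
\item If $K>I$, that infimum is at most $\alpha$.
\end{enumerate}
Parts \textup{(b)} and \textup{(c)} remain true when the effects $\theta$ and the optimal weights $\Sigma^{-1}\theta$ are required to be nonnegative.
\end{theorem}

\textit{Proof.} Part (a) uses a binary outcome. For part (b), we show that a treatment effect cannot be distinguished from the effect of a single binary confounder. See Appendix~\ref{app:proofs}. \qed

\begin{corollary}\label{cor:minimax}
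Let $K/I\to\rho$ and $0<\alpha<1$. The largest design sensitivity that a level-$\alpha$ sensitivity analysis can guarantee over all regular laws with effect size at least $\tau$ is $\Gt(\tau)$ if $\rho<1$, and is $1$ if $\rho>1$.
\end{corollary}

\textit{Proof.} Combine Theorems~\ref{thm:valid}, \ref{thm:ds}(a), \ref{thm:opt}(a) and \ref{thm:opt}(c). \qed

\medskip
Theorems~\ref{thm:ds}(b) and \ref{thm:opt}(b) show that \eqref{eq:main} is not an artifact of discrete outcomes. When $I-K\to\infty$ and $I-K=o(\sqrt I)$, it is the exact optimum even for a researcher who knows that the outcomes are Normal and that all effects are nonnegative.

\subsection{Why the order of play matters}

The minimax theorem of Bekerman et al.\ (2026) says that, for given data and a convex set of weights, it does not matter whether the researcher or nature moves first. Model \eqref{eq:model} contains a further restriction: nature must fix every bias before any treatment is assigned. Sum statistics make no use of this restriction.

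To make this precise, order the pairs and define the \emph{sequential size} of a test at $\Gamma$ in the same way as its size, with \eqref{eq:model} weakened to
\begin{equation}\label{eq:seq}
|\E(V_i\mid V_1,\dots,V_{i-1})|\le\kappa\quad\text{for all }i .
\end{equation}
These are the semi-random sources of Santha and Vazirani (1986). Consider a split-sample test with statistic $\sum_iV_iq_i$, summed over the analysis sample. The scores $q_i$ may be arbitrary functions of $D$ and of the assignments in the planning sample. List the planning pairs first, and generate the later $V_i$ in turn from independent uniform variables. Under \eqref{eq:seq}, the statistic is then at most $\sum_i|q_i|\xi_i$, where the $\xi_i$ are independent signs with mean $\kappa$. This is the usual worst-case null distribution. So the exact test has sequential size at most $\alpha$. With a Normal critical value $z$, as in Bekerman et al.\ (2026), the sequential size is at most $1/(1+z^2)<1$ by Cantelli's inequality.

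\begin{theorem}\label{thm:split}
Let $K/I\to\rho\in(0,\infty)$ and $\tau>0$. Let
\[
\textup{(i)}\quad L=\frac{\sqrt\rho}{3\tau^2},\qquad\text{or, if }\rho<1,\qquad
\textup{(ii)}\quad L=\frac1{3\tau\sqrt{1-\rho}} .
\]
Suppose that $L\ge3\max(1,\tau)$ and $\log\Gamma>20(\log L)/L$. Then there are prior distributions on laws with effect size at least $\tau$, satisfying \textup{(A1)} and \textup{(A2)} uniformly, under which the average power of every test is at most its sequential size at $\Gamma$ plus $o(1)$. The priors and the $o(1)$ term do not depend on the test or on the order of the pairs. In case \textup{(ii)}, $\theta$ and $\Sigma^{-1}\theta$ are nonnegative.
\end{theorem}

\textit{Proof.} We construct alternatives under which no single assignment can be predicted well, even from $D$ and all the other assignments. See Appendix~\ref{app:proofs}. \qed

\medskip
Fix any $\rho\in(0,1)$ and let $\tau\to0$. By case (i), the log design sensitivity that these split-sample tests can guarantee is $O\{\tau^2\log(1/\tau)\}$, while $\log\Gt(\tau)\sim2\tau$. Now fix $\tau$ and let $\rho\uparrow1$. By case (ii), their guarantee falls to $\Gamma=1$, while that of the residual test stays at $\Gt(\tau)$. The same bounds hold for cross-screening and other Bonferroni combinations of a fixed number of exact split-sample tests, by applying the theorem to each component.

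\section{Numerical Comparison}

Let $g$ be standard Normal. For a single $N(a,1)$ outcome, the permutational $t$-test has design sensitivity $\E(a+g)_+/\E(a+g)_-$. For $N(\theta,\Id)$ outcomes, an oracle who knows the best linear combination uses $a=\tau$, and a split-sample analysis uses at most the value in \eqref{eq:split}. Since $|\Pi V|^2=I-Q$, inequality \eqref{eq:scheffe} and the limit of $Q$ in Theorem~\ref{thm:ds}(b) bound the design sensitivity of Scheff\'e projections by $(\rho+\tau^2)/\{\rho(1+\tau^2)\}$. Table~\ref{tab} evaluates these formulas.

\begin{table}[ht]
\caption{Design sensitivity with unscored $N(\theta,\Id)$ outcomes, $|\theta|=1/2$, and an unknown direction of effect. Entries are rounded limits, not simulation results.}\label{tab}
\begin{tabular}{lcccc}
\toprule
$K/I$ & 0.10 & 0.25 & 0.50 & 0.90\\
\midrule
Oracle linear combination & 3.53 & 3.53 & 3.53 & 3.53\\
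Residual test & 2.62 & 2.62 & 2.62 & 2.62\\
Splitting, $\zeta=1/4$ (upper bound) & 2.18 & 1.75 & 1.52 & 1.38\\
Splitting, any $\zeta<1$ (upper bound) & 2.90 & 2.43 & 2.06 & 1.80\\
Scheff\'e projections (upper bound) & 2.80 & 1.60 & 1.20 & 1.02\\
\bottomrule
\end{tabular}
\end{table}

The bounds for splitting allow the researcher to know that $\Sigma=\Id$, which the residual test does not use. When $K/I$ is very small, splitting approaches the oracle and has the larger design sensitivity. Running both tests at level $\alpha/2$ attains the larger of the two values (Rosenbaum, 2012).

\section*{References}
\begingroup\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}
\item Anderson, T. W. (2003). \emph{An Introduction to Multivariate Statistical Analysis}, 3rd ed. Wiley.
\item Bai, Z. and Zhou, W. (2008). Large sample covariance matrices without independence structures in columns. \emph{Statist. Sinica} 18, 425--442.
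\item Bekerman, W., Mehta, A., Hasson, R. E., Robinson, L. E., Small, D. S. and Fogarty, C. B. (2026). Powerful multivariate sensitivity analysis via sample splitting in an observational study of the effects of poverty on cardiovascular disease risk factors. arXiv:2606.04416.
\item Chen, K., Heng, S., Long, Q. and Zhang, B. (2023). Testing biased randomization assumptions and quantifying imperfect matching and residual confounding in matched observational studies. \emph{J. Comput. Graph. Statist.} 32; arXiv:2107.00815.
\item Cohen, P. L., Olson, M. A. and Fogarty, C. B. (2020). Multivariate one-sided testing in matched observational studies as an adversarial game. \emph{Biometrika} 107, 809--825.
\item Diaconis, P. and Freedman, D. (1984). Asymptotics of graphical projection pursuit. \emph{Ann. Statist.} 12, 793--815.
\item Dicker, L. H. (2014). Variance estimation in high-dimensional linear models. \emph{Biometrika} 101, 269--284.
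\item Dobriban, E. and Wager, S. (2018). High-dimensional asymptotics of prediction: ridge regression and classification. \emph{Ann. Statist.} 46, 247--279.
\item Fogarty, C. B. and Small, D. S. (2016). Sensitivity analysis for multiple comparisons in matched observational studies through quadratically constrained linear programming. \emph{J. Amer. Statist. Assoc.} 111, 1820--1830.
\item Frazier, A., Heng, S. and Zhou, W. (2026). Confounding heterogeneity in multivariate sensitivity analysis for observational studies. arXiv:2611.23568.
\item Gui, Y., Engelman, M., Herd, P., Sicinski, K., Small, D. S. and Ren, Z. (2026). Adaptive sample splitting for large-scale testing of composite hypotheses. arXiv:2612.44988.
\item Hasegawa, R. and Small, D. (2017). Sensitivity analysis for matched pair analysis of binary data: from worst case to average case analysis. \emph{Biometrics} 73, 1424--1432.
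\item Heller, R., Jensen, S. T., Rosenbaum, P. R. and Small, D. S. (2010). Sensitivity analysis for the cross-match test, with applications in genomics. \emph{J. Amer. Statist. Assoc.} 105, 1005--1013.
\item Heller, R., Rosenbaum, P. R. and Small, D. S. (2009). Split samples and design sensitivity in observational studies. \emph{J. Amer. Statist. Assoc.} 104, 1090--1101.
\item Howard, S. R. and Pimentel, S. D. (2021). The uniform general signed rank test and its design sensitivity. \emph{Biometrika} 108, 381--396.
\item Kong, W. and Valiant, G. (2018). Estimating learnability in the sublinear data regime. arXiv:1805.01626.
\item Mossel, E., O'Donnell, R. and Oleszkiewicz, K. (2010). Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math.} 171, 295--341.
\item Rosenbaum, P. R. (2002). \emph{Observational Studies}, 2nd ed. Springer.
\item Rosenbaum, P. R. (2004). Design sensitivity in observational studies. \emph{Biometrika} 91, 153--164.
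\item Rosenbaum, P. R. (2012). Testing one hypothesis twice in observational studies. \emph{Biometrika} 99, 763--774.
\item Rosenbaum, P. R. (2016). Using Scheff\'e projections for multiple outcomes in an observational study of smoking and periodontal disease. \emph{Ann. Appl. Stat.} 10, 1447--1471.
\item Santha, M. and Vazirani, U. V. (1986). Generating quasi-random sequences from semi-random sources. \emph{J. Comput. System Sci.} 33, 75--87.
\item Tao, T. and Vu, V. (2006). On random $\pm1$ matrices: singularity and determinant. \emph{Random Structures Algorithms} 28, 1--23.
\item Yin, Q. and Small, D. S. (2026). Optimal sample splitting for observational studies. arXiv:2601.22782.
\item Zhao, Q., Small, D. S. and Rosenbaum, P. R. (2018). Cross-screening in observational studies that test many hypotheses. \emph{J. Amer. Statist. Assoc.} 113, 1070--1084.
\end{list}
\endgroup

\appendix

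\section{Additional Remarks}

\subsection{Larger matched sets}\label{app:sets}

Suppose that set $i$ has $n_i$ members, one of them treated. The assignment vectors $Z_i$ are independent, with means $\varrho_i$ satisfying $\varrho_{ij}\le\Gamma\varrho_{ij'}$ and covariances $C_i=\diag(\varrho_i)-\varrho_i\varrho_i^\top$. Let $0\preceq A\preceq\Id$ be computed from the outcomes alone, with blocks $A_{il}$ indexed by matched sets. Put $\mu_\Gamma=\sum_i\min_{\varrho_i}\tr(A_{ii}C_i)$.

\begin{proposition}\label{prop:sets}
The test that rejects when $Z^\top AZ<\mu_\Gamma-z\sqrt{3\mu_\Gamma}-z^2/2$ has size at most $1/(1+z^2)$.

Suppose further that $n_i=n$ and $R_{ij}=\alpha_i+\theta Z_{ij}+e_{ij}$, with independent $N(0,\Sigma_0)$ errors and $\theta^\top\Sigma_0^{-1}\theta=\tau_0^2$. Let $A$ be the residual projection for regression on the outcomes and the set indicators. If $\limsup K/\{(n-1)I\}<1$, the power tends to one at every $\Gamma$ for which $\max_{\varrho_i}|\varrho_i|^2<(1+\tau_0^2)/(n+\tau_0^2)$.
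\end{proposition}

The last condition again does not involve $K$. The proof of validity uses the bound $\Gamma$ only through $\sum_i\tr(A_{ii}C_i)\ge\mu_\Gamma$. A rejection therefore also excludes biases that are large in some sets but small on average, in the spirit of Hasegawa and Small (2017).

\subsection{Scope of the results}

The residual test relies on the conditional independence of assignments across matched sets. This is part of Rosenbaum's model, and the hidden covariates themselves may be arbitrarily dependent. Theorem~\ref{thm:split} shows that some such reliance is unavoidable.

Corollary~\ref{cor:minimax} concerns guarantees over a class of laws, and other tests can do better at particular laws. For example, statistics that use only the extreme tails can have infinite design sensitivity with exactly Normal errors (Howard and Pimentel, 2021). If $K/I$ has a limit below one, such a statistic can be applied to a combination chosen on a large planning sample. This is why Theorem~\ref{thm:opt}(b) takes $K$ close to $I$, and why the laws in Theorem~\ref{thm:split} are slightly contaminated Normal laws.

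\subsection{Future directions}

We have tested Fisher's sharp null hypothesis. We do not know whether a dimension-free guarantee is possible for the composite hypothesis $r_{Tij}\le r_{Cij}$, and a rejection does not say which outcomes are affected. For $K>I$ and a known covariance, Theorem~\ref{thm:ds}(c) gives only a lower bound on what can be achieved.

\section{Technical Proofs}\label{app:proofs}

\subsection{Validity}

\begin{proof}[Proof of Theorem~\ref{thm:valid}]
The rejection probability is affine in each $m_i$, so we may assume that $|m_i|=\kappa$ for all $i$. Let $\xi=V-m$, whose coordinates have variance $v$. Let $A^\circ$ be $A$ with its diagonal set to zero, and let $b=(m^\top Am)^{1/2}$. Since $V_i^2=1$,
\begin{equation}\label{eq:expand}
Q=v\tr A+b^2+2\xi^\top A^\circ m+\xi^\top A^\circ\xi .
\end{equation}
The last two terms are centered and uncorrelated, so
\[
\Var Q=4v|A^\circ m|^2+2v^2\sum_{i\ne j}A_{ij}^2 .
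\]
Because $A^2\preceq A$, we have $|Am|\le b$. Hence $|A^\circ m|$ differs from $\kappa(\sum_iA_{ii}^2)^{1/2}$ by at most $b$, and
\begin{equation}\label{eq:sd}
|\sd(Q)-\sigma|\le2\sqrt v\,b .
\end{equation}
It follows that
\[
\E Q-z\sd(Q)\ge v\tr A-z\sigma+b^2-2z\sqrt v\,b\ge v\tr A-z\sigma-vz^2 .
\]
Rejection therefore implies $Q<\E Q-z\sd(Q)$. Cantelli's inequality gives the first claim.

For the second claim, pass to a subsequence along which $b^2/\sigma$ either tends to infinity or is bounded. In the former case, rejection implies $Q<\E Q-b^2$, and $\sd(Q)=o(b^2)$ by \eqref{eq:sd}. The rejection probability then tends to zero by Chebyshev's inequality.

In the latter case $\sd(Q)\sim\sigma$, and it suffices to prove that $Q$ is asymptotically Normal. We use Theorem~2.1 of Mossel et al.\ (2010). It concerns a multilinear polynomial of bounded degree and unit variance, in independent standardized variables with bounded third absolute moments. The influence of a variable is the sum of the squared coefficients of the monomials containing it. If the largest influence tends to zero, then replacing the variables by standard Normal ones changes the distribution function by $o(1)$, uniformly.

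In \eqref{eq:expand}, the influence of $\xi_i/\sqrt v$ is
\[
4v(A^\circ m)_i^2+4v^2\sum_{j\ne i}A_{ij}^2\le4(b+1)^2+4=o(\sigma^2),
\]
so the theorem applies. After the replacement and a rotation, $Q-\E Q$ becomes $\sum_k\{c_kg_k+v\ell_k(g_k^2-1)\}$. Here the $g_k$ are independent standard Normal variables and the $\ell_k\in[-1,1]$ are the eigenvalues of $A^\circ$. The cumulant generating function of this sum at $u$ is
\[
\sum_k\Bigl\{\frac{u^2c_k^2}{2(1-2uv\ell_k)}-\frac12\log(1-2uv\ell_k)-uv\ell_k\Bigr\}
=\frac{u^2\Var Q}{2}\{1+O(|u|)\}.
\]
Taking $u=t/\sd(Q)$ gives the limit $t^2/2$, as required.
\end{proof}

\subsection{Design sensitivity}

The next lemma uses the leave-one-out method of random matrix theory; compare Bai and Zhou (2008) and Dobriban and Wager (2018). We give a proof because we assume nothing about $K/I$ or the spectrum of $M$.

\begin{lemma}\label{lem:ridge}
Let the laws be regular and fix $\varepsilon\in(0,1)$. Suppose that $\nu=\nu_I\ge0$ satisfies $\delta:=1-\df(\nu)/I\ge\varepsilon$. Put $t=\delta\nu$ and $\tau_\nu^2=\theta^\top(\Sigma+\nu\Id)^{-1}\theta$. Then
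\[
\frac{V^\top A_tV}{I}\le\frac{\delta}{1+\tau_\nu^2}+o_p(1),\qquad \frac{\tr A_t}{I}\ge\delta-o_p(1).
\]
\end{lemma}

\begin{proof}
Let $X_i=(M+\nu\Id)^{-1/2}Y_i$, $\mu=\E X_1$ and $C=\E X_1X_1^\top$. Then $X_1=C^{1/2}W$, $C\preceq\Id$ and $\tr C=(1-\delta)I$. The Sherman--Morrison formula gives $1-|\mu|^2=1/(1+\tau_\nu^2)$. By (A1) and Minkowski's inequality, $\E|X_1|^4=O(I^2)$.

In these coordinates, the penalty in \eqref{eq:ridge}, divided by $I$, has matrix $\Lambda_0=\delta(\Id-C)$. Fix $0<\eta<\varepsilon^2/4$ and define
\[
\Lambda=\Lambda_0+\eta C,\qquad H=\frac1I\sum_iX_iX_i^\top,\qquad G=(H+\Lambda)^{-1}.
\]
Note that $\eta\Id\preceq\Lambda\preceq\Id$. Below, $o(1)$ refers to $I\to\infty$ with $\eta$ fixed, and constants in $O(\eta)$ depend only on $\varepsilon$.

\medskip\noindent\textit{\underline{Concentration of the leverages.}}
Define $G_i$ like $G$ but without the $i$th term of $H$, and let $q_i=X_i^\top G_iX_i/I$. Then
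\[
GX_i=\frac{G_iX_i}{1+q_i},\qquad G_i-G=\frac{G_iX_iX_i^\top G_i}{I(1+q_i)},\qquad \tr(G_i-G)\le\frac1\eta .
\]
Put $a=\E\tr(CG)/I$ and $\omega=1/(1+a)$. The Efron--Stein inequality gives $\Var\{\tr(CG)\}\le I/\eta^2$. Applying (A2) conditionally on $G_1$, with $B=\eta C^{1/2}G_1C^{1/2}$, now gives $\E|q_1-a|\to0$. Since $1/(1+q_1)$ and $\omega$ lie in $[0,1]$,
\begin{equation}\label{eq:lev}
\E\{(1+q_1)^{-1}-\omega\}^2\to0 .
\end{equation}

\medskip\noindent\textit{\underline{The value of $\omega$.}}
Let $\bar G=(\omega C+\Lambda)^{-1}$, so that $\bar G-G=G(H-\omega C)\bar G$. Multiplying by $C/I$ and taking expected traces gives
\[
\frac{\tr(C\bar G)}I-a=\E\frac{X_1^\top\bar GCG_1X_1}{I(1+q_1)}-\omega\,\E\frac{\tr(\bar GCGC)}I .
\]
By \eqref{eq:lev} and Cauchy--Schwarz, the first term on the right is $\omega\,\E\tr(\bar GCG_1C)/I+o(1)$. Replacing $G_1$ by $G$ costs $O(1/I)$, so the right side is $o(1)$. Let $c_k$ be the eigenvalues of $C$. Multiplying by $\omega$ and using $\omega a=1-\omega$, we obtain
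\[
1-\omega=\frac1I\sum_k\frac{\omega c_k}{(\omega+\eta)c_k+\delta(1-c_k)}+o(1).
\]
If $\omega\le\delta$, every denominator is at least $\omega$, so $1-\omega\le1-\delta+o(1)$. If $\omega\ge\delta$, every denominator is at most $\omega+\eta$, so $1-\omega\ge1-\delta-\eta/\varepsilon-o(1)$. Thus $|\omega-\delta|\le\eta/\varepsilon+o(1)$. The eigenvalues of $\bar G^{-1}$ lie between $\delta$ and $\omega+\eta$. Consequently, in operator norm,
\begin{equation}\label{eq:omega}
\|\omega\bar G-\Id\|=O(\eta)+o(1),\qquad \eta a=O(\eta)+o(1).
\end{equation}

\medskip\noindent\textit{\underline{The trace.}}
If $\nu=0$, then $\tr A_0\ge I-K=\delta I$. Otherwise, since $G\preceq(H+\Lambda_0)^{-1}$,
\[
I-\tr A_t=K-\tr\{\Lambda_0(H+\Lambda_0)^{-1}\}\le K-\tr(\Lambda_0G)=\tr(HG)+\eta\tr(CG).
\]
Here $\tr(HG)=\sum_iq_i/(1+q_i)$. By \eqref{eq:lev} and \eqref{eq:omega}, $\tr A_t/I\ge\delta-O(\eta)-o_p(1)$.

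\medskip\noindent\textit{\underline{The residual sum of squares.}}
By \eqref{eq:ridge}, $V^\top A_tV/I$ is at most
\[
F=\min_\beta\Bigl\{\frac1I\sum_i(1-\beta^\top X_i)^2+\beta^\top\Lambda\beta\Bigr\}.
\]
Let $\hat\beta$ be the minimizer and $r_i=1-\hat\beta^\top X_i$. Let $F_i$ and $\hat\beta_i$ be the minimum and minimizer when the $i$th term is omitted, and put $\tilde r_i=1-\hat\beta_i^\top X_i$. Comparison with $\beta=0$ shows that $|\hat\beta_i|^2\le1/\eta$, so $\E\tilde r_i^4$ is bounded by (A1). Since $0\le F-F_i\le\tilde r_i^2/I$, the Efron--Stein inequality gives $\Var F\to0$. The normal equations give
\[
F=\frac1I\sum_ir_i,\qquad \Lambda\hat\beta=\frac1I\sum_iX_ir_i,\qquad
\hat\beta-\hat\beta_i=\frac{G_iX_ir_i}I,\qquad r_i=\frac{\tilde r_i}{1+q_i}.
\]
In particular $\E|\hat\beta-\hat\beta_1|\to0$. Write $\bar\beta=\E\hat\beta_1$. For deterministic $u$ of bounded norm, (A1), \eqref{eq:lev} and H\"older's inequality yield
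\[
u^\top\Lambda\bar\beta=\omega\,\E(u^\top X_1\tilde r_1)+o(1)=\omega\,u^\top(\mu-C\bar\beta)+o(1).
\]
Taking $u=\bar G\mu$ gives $\mu^\top\bar\beta=\omega\mu^\top\bar G\mu+o(1)$. By \eqref{eq:lev} and \eqref{eq:omega},
\[
\E F=\omega(1-\mu^\top\bar\beta)+o(1)=\delta(1-|\mu|^2)+O(\eta)+o(1).
\]
Both claims follow because $\eta$ can be taken arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ds}]
In each case $\tr A\to\infty$, and $\sigma^2\le2\tr A^2\le2\tr A$. The threshold in \eqref{eq:test} is therefore $\{v+o(1)\}\tr A$. Also, $v>1/(1+\tau^2)$ if and only if $\kappa<\tau/\sqrt{1+\tau^2}$, that is, $\Gamma<\Gt(\tau)$. It remains to compare $Q/\tr A$ with $1/(1+\tau^2)$.

(a) Apply Lemma~\ref{lem:ridge} with $\nu=0$.

(b) Here $\tr A=I-K$, and $Q=I/\{1+T^2/(I-1)\}$ by the Sherman--Morrison formula, where $T^2$ is Hotelling's statistic. The variable $T^2/(I-1)$ has the law of $U/U'$, where $U\sim\chi^2_K(I\tau^2)$ and $U'\sim\chi^2_{I-K}$ are independent (Anderson, 2003, Theorem~5.2.2). Hence $Q$ has the law of $IU'/(U+U')$, and $Q/(I-K)\to1/(1+\tau^2)$ in probability.

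(c) Along any subsequence with $K\le(1-\varepsilon)I$, the ridge version uses $t=0$ and part (a) applies. Suppose instead that $K>(1-\varepsilon)I$. Take $\varepsilon'>\varepsilon$ with $\limsup\df(\nu)/I<1-\varepsilon'$. Since $\df(0)=K$, for large $I$ there is $\nu'\in(0,\nu]$ with $\df(\nu')=(1-\varepsilon')I$. Apply Lemma~\ref{lem:ridge} to $\nu'$, with $t'=\varepsilon'\nu'$. With probability tending to one, $\tr A_{t'}\ge\varepsilon I$, so the selected $t$ is at most $t'$. The quantity \eqref{eq:ridge} increases with $t$, and $\tau_{\nu'}\ge\tau_\nu\ge\tau$. Therefore
\[
\frac Q{\tr A}\le\frac{V^\top A_{t'}V}{\varepsilon I}\le\frac{\varepsilon'}{\varepsilon(1+\tau^2)}+o_p(1).
\]
Let $\varepsilon'\downarrow\varepsilon$.
\end{proof}

\subsection{Optimality}

Let $N$ be an $I\times(K-1)$ matrix of independent standard Normal variables, and let $J$ project onto the orthogonal complement of its column space. Let $\beta$ be uniform on $[-B,0]^{K-1}$, and let $e\in\R^I$ have i.i.d.\ coordinates, with $N$, $\beta$ and $e$ independent. We consider data of the form
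\begin{equation}\label{eq:hard}
Y=(N,\;N\beta+e).
\end{equation}
Given $\beta$, the rows are i.i.d.\ with effect size $|\E e_1|/\sd(e_1)$. If $\E e_1>0$, then $\theta$ is nonnegative, and so is $\Sigma^{-1}\theta$, which is a positive multiple of $(-\beta,1)$.

\begin{lemma}\label{lem:nuisance}
For fixed $I$ and $K$, the total variation distance between the laws of $(N,N\beta+e)$ and $(N,N\beta+Je)$ tends to zero as $B\to\infty$.
\end{lemma}

\begin{proof}
Write $e=Je+Nh$, where $h$ is a function of $(N,e)$. Given $(N,e)$, the distance between the laws of $\beta$ and $\beta+h$ tends to zero. Apply dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
If the rows of $Y$ are distributed as $x_iD_i$, where the $x_i$ are independent signs with $|\E x_i|\le\kappa$ and are independent of $D$, then $\E\phi\le\alpha$ by conditioning on $D$. Call such a law \emph{null}.

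(a) Let $Y_i=(N_i,x_i)$, where $x_i$ is a sign with mean $\tau/\sqrt{1+\tau^2}$, independent of $N_i$. These laws are regular and have effect size $\tau$. They are null when $\Gamma\ge\Gt(\tau)$, because $Y_i$ is distributed as $x_i(N_i,1)$.

(c) Use \eqref{eq:hard} with $e=\tau\one+g$ and $g\sim N(0,\Id)$. Here $J=0$ almost surely, and the law of $(N,N\beta)$ is null with fair signs. By Lemma~\ref{lem:nuisance}, the power averaged over $\beta$ has limit superior at most $\alpha$ as $B\to\infty$.

(b) The argument rests on the near-Normality of random projections (Diaconis and Freedman, 1984), which we need in total variation.

\medskip\noindent\textit{\underline{A null law with the same first two moments.}}
Since $\kappa^2>\tau^2/(1+\tau^2)$, we can define $s\in(0,1)$ by $s^2=1-\tau^2v/\kappa^2$. Let the $x_i$ be independent signs with mean $\kappa$. We compare \eqref{eq:hard} under
\[
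e^{(1)}=\tau\one+g\qquad\text{and}\qquad e^{(0)}=(\tau/\kappa)x+sg .
\]
For each $\beta$, the first choice gives a Normal law with effect size $\tau$. The second gives a null law, with $D_i=(N_i,\ \beta^\top N_i+\tau/\kappa+sg_i)$. By Lemma~\ref{lem:nuisance}, it suffices to show that the expected total variation distance between the conditional laws of $Je^{(1)}$ and $Je^{(0)}$, given $J$, tends to zero.

The range of $J$ is a uniformly distributed subspace of dimension $d=I-K+1=o(\sqrt I)$. We may take it to be the column space of an $I\times d$ matrix $\Xi$ with independent $N(0,1/I)$ entries. Given $\Xi$, observing $Je$ is equivalent to observing $\Xi^\top(e-\tau\one)$. In the two cases this equals
\[
\Xi^\top g\qquad\text{and}\qquad\Xi^\top\xi+s\,\Xi^\top g ,
\]
where the $\xi_i=(\tau/\kappa)(x_i-\kappa)$ are bounded and i.i.d., with mean zero and variance $1-s^2$. The expected squared Frobenius norm of $\Xi^\top\Xi-\Id$ is $d(d+1)/I\to0$. By Pinsker's inequality for Normal laws, we may replace $\Xi^\top g$ in both expressions by an independent $g'\sim N(0,\Id)$ in $\R^d$, at a cost of $o(1)$.

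\medskip\noindent\textit{\underline{A second moment calculation.}}
Put $p=|\xi|^2/I-(1-s^2)$. At a further cost of $o(1)$, condition $\xi$ on the event $|p|\le s^2/4$, whose probability tends to one. Let $f_\Xi$ be the resulting density of $\Xi^\top\xi+sg'$ given $\Xi$, and let $\varphi_d$ be the standard Normal density on $\R^d$. It suffices to prove that $\E\int f_\Xi^2/\varphi_d\to1$.

Let $\xi'$ be an independent copy of $\xi$, define $p'$ accordingly, and put $r=\xi^\top\xi'/I$. Let $\varphi_\Omega$ be the centered bivariate Normal density with variances $1+p$ and $1+p'$ and covariance $r$. Integrating over the $d$ independent columns of $\Xi$ gives
\[
\E\int\frac{f_\Xi^2}{\varphi_d}
=\E\Bigl\{\int\frac{\varphi_\Omega(y,y)}{\varphi_1(y)}\,dy\Bigr\}^d
=\E\{(1-r)^2-pp'\}^{-d/2}.
\]
By Cauchy--Schwarz, $|r|\le1-3s^2/4$. Hence $(1-r)^2-pp'\ge s^4/2$, which also justifies the Gaussian integral. Moreover, $(1-r)^2-pp'\ge1-2|r|-|p|$. Using $-\log u\le(1-u)_+/u$, we get
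\[
1\le\E\int\frac{f_\Xi^2}{\varphi_d}\le\E\exp\{d(2|r|+|p|)/s^4\}.
\]
Removing the conditioning costs a factor of at most $1+o(1)$. Then $r$ and $p$ are averages of $I$ bounded, centered, independent variables, so $\sqrt I\,r$ and $\sqrt I\,p$ are sub-Gaussian by Hoeffding's inequality. Since $d=o(\sqrt I)$, the right side tends to one.
\end{proof}

\subsection{The limits of sample splitting}

Fix $L\ge3$. Let $s_1,\dots,s_I$ be independent, each equal to $1$ with probability $1-L^{-4}$ and to each of $\pm L$ with probability $L^{-4}/2$. Then
\begin{equation}\label{eq:smom}
\E s_1\ge80/81,\qquad\Var s_1\le2/L^2,\qquad\E s_1^2<2 .
\end{equation}
The rare symmetric values prevent confident prediction of an assignment from an extreme outcome, as the next lemma quantifies.

\begin{lemma}\label{lem:ratio}
Let $\psi(x)=ae^x+b\cosh(\ell x)$, where $a>0$, $b/a\ge L^{-4}/2$ and $\ell\ge1+L/2$. Then $|\log\{\psi(x)/\psi(-x)\}|\le20(\log L)/L$ for all $x$.
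\end{lemma}

\begin{proof}
For $x\ge0$, we have $1\le\psi(x)/\psi(-x)\le\min\{e^{2x},\,1+4L^4e^{-xL/2}\}$. Use the first bound when $x\le10(\log L)/L$ and the second otherwise.
\end{proof}

\begin{lemma}\label{lem:seq}
Let $f_i$ be the conditional density of $Y_i$ given $(Y_j,s_j)_{j\ne i}$. Fix $1\le\Gamma'<\Gamma$, and let $\mathcal B$ be the event that $|\log\{f_i(Y_i)/f_i(-Y_i)\}|>\log\Gamma'$ for some $i$. If $\P(\mathcal B)\to0$, then $\E\phi(Y)$ is at most the sequential size of $\phi$ at $\Gamma$ plus $o(1)$, uniformly over tests and orders.
\end{lemma}

\begin{proof}
Let the $V_i$ be independent fair signs, independent of $(Y,s)$, and put $D_i=V_iY_i$. Given $D$ and $(V_j,s_j)_{j\ne i}$, the odds that $V_i=1$ are $f_i(D_i)/f_i(-D_i)$. Let $\kappa'=(\Gamma'-1)/(\Gamma'+1)$ and $m_i=\E(V_i\mid D,V_1,\dots,V_{i-1})$. The tower property gives
\[
|m_i|\le\kappa'+\P(\mathcal B\mid D,V_1,\dots,V_{i-1}).
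\]
By Doob's maximal inequality, $\P(\max_i|m_i|>\kappa)\le\P(\mathcal B)/(\kappa-\kappa')$. Given $D$, generate $V$ sequentially from independent uniform variables. Generate $V'$ from the same uniform variables and the same conditional mean functions, truncated to $[-\kappa,\kappa]$. Then $V'$ satisfies \eqref{eq:seq} given $D$, and $V'=V$ unless $\max_i|m_i|>\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
By Lemmas~\ref{lem:ratio} and \ref{lem:seq}, it suffices to show that, with probability tending to one, $f_i(\pm Y_i)=\psi_i(\pm x_i)$ for all $i$, where each $\psi_i$ satisfies the conditions of Lemma~\ref{lem:ratio}.

\medskip\noindent\textit{\underline{Case (i).}}
Put $\gamma=2\tau^2$. Draw $\vartheta\sim N(0,\gamma\Id/K)$ and let $Y_i=s_i\vartheta+g_i$, with independent $g_i\sim N(0,\Id)$. Given $\vartheta$, a rotation makes the coordinates independent, and the squared effect size is $(\E s_1)^2|\vartheta|^2/(1+|\vartheta|^2\Var s_1)$. On the event $1.9\tau^2\le|\vartheta|^2\le2.1\tau^2$, the laws are uniformly regular, and their effect size is at least $\tau$ by \eqref{eq:smom} and $L\ge3\tau$. Our prior conditions on this event. Its probability tends to one, so we may compute without the conditioning.

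Let $S=\sum_js_j^2$. Given $(Y_j,s_j)_{j\ne i}$, the law of $\vartheta$ is $N(u_i,c_i\Id)$, where
\[
c_i=\frac{\gamma}{K+\gamma(S-s_i^2)},\qquad u_i=c_i\sum_{j\ne i}s_jY_j .
\]
Thus $f_i$ is a mixture of the densities $N(su_i,h_s\Id)$ over $s\in\{1,L,-L\}$, where $h_s=1+s^2c_i$. This has the required form with $x_i=u_i^\top Y_i/h_1$, $\ell=Lh_1/h_L$, and
\begin{equation}\label{eq:weights}
\log\frac ba\ge-4\log L-\frac K2\log\frac{h_L}{h_1}+\frac{|Y_i|^2}2\Bigl(\frac1{h_1}-\frac1{h_L}\Bigr)-\frac{L^2|u_i|^2}2 .
\end{equation}
Since $c_i\le\gamma/K$, we have $\ell\to L>1+L/2$, uniformly in $i$. Chi-squared tail bounds give $\max_i\bigl||Y_i|^2/K-1\bigr|=o_p(1)$. Hence the two middle terms of \eqref{eq:weights} equal $\mp Kc_i(L^2-1)/2+o_p(1)$ and cancel up to $o_p(1)$, uniformly in $i$.

Given $s$, the sum $\sum_js_jY_j$ is $N(0,(S+\gamma S^2/K)\Id)$. Its norm is of order $K$, while each summand has norm $O_p(\sqrt K)$ uniformly. So
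\[
\max_i|u_i|^2=\frac{\gamma^2S}{K+\gamma S}\{1+o_p(1)\}.
\]
By \eqref{eq:smom}, this is at most $2\gamma^2/\rho=8/(9L^2)$ with probability tending to one. Since $e^{-4/9}>1/2$, \eqref{eq:weights} gives $b/a\ge L^{-4}/2$ for all $i$.

\medskip\noindent\textit{\underline{Case (ii).}}
Use \eqref{eq:hard} with $e=2\tau s+g$. These laws are uniformly regular, and their effect size is at least $\tau$ by \eqref{eq:smom} and $L\ge3\tau$. By Lemma~\ref{lem:nuisance}, we can take $B=B_I$ so large that replacing the last column by $y=N\beta+Je$ costs $o(1)$. The density of $(N,y)$ given $s$ is then
\[
w(N,y)\exp\{-|J(y-2\tau s)|^2/2\},
\]
where $w$ depends only on $N^\top N$ and $N^\top y$. Changing the sign of row $i$ of $(N,y)$ leaves $w$ unchanged, and has the same effect on the exponent as changing the sign of $s_i$.

As a function of $s_i$, the exponential is proportional to $\exp(x_is_i-2\tau^2J_{ii}s_i^2)$ for some $x_i$ free of $s_i$. Averaging over $s_i$ gives the required form, with $\ell=L$ and
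\[
b/a\ge L^{-4}\exp(-2\tau^2L^2J_{ii}).
\]
Each $J_{ii}$ has the Beta distribution with parameters $(I-K+1)/2$ and $(K-1)/2$, so chi-squared tail bounds give $\max_i|J_{ii}-(1-\rho)|=o_p(1)$. The exponent therefore tends to $-2/9$ uniformly in $i$, and $e^{-2/9}>1/2$.
\end{proof}

\subsection{Larger matched sets}

\begin{proof}[Proof of Proposition~\ref{prop:sets}]
Let $\xi=Z-\varrho$, and let $C$ be its block diagonal covariance matrix. Then $C\preceq\Id/2$ and $|\xi_i|^2\le2$. Put $\mu=\tr(AC)$ and $b=(\varrho^\top A\varrho)^{1/2}$, so that $Q=Z^\top AZ$ has mean $\mu+b^2$. We have $\Var(2\varrho^\top A\xi)\le2b^2$ and
\[
\Var(\xi^\top A\xi)\le\sum_i\E(\xi_i^\top A_{ii}\xi_i)^2+2\tr(ACAC)\le2\mu+\mu .
\]
Hence
\[
\E Q-z\sd(Q)\ge\mu-z\sqrt{3\mu}+b^2-\sqrt2\,zb\ge\mu-z\sqrt{3\mu}-z^2/2 .
\]
The test can reject only if $\mu_\Gamma>3z^2$. The last expression increases in $\mu$ on that range, and $\mu\ge\mu_\Gamma$. Cantelli's inequality gives the size.

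For the power, work in the space of within-set contrasts, which has dimension $I'=(n-1)I$. The centered assignment vector has squared norm $I'/n$. Rotating it to a constant vector reduces the problem to Theorem~\ref{thm:ds}(b), with $I'$ rows and squared effect size $\tau_0^2/n$. It follows that $Q/(I'-K)\to1/(n+\tau_0^2)$ in probability.

After an invertible linear change of the outcomes, only one outcome has an effect. So $A$ differs by a rank-one projection from a uniformly distributed projection of rank $I'-K+1$ in the contrast space. Each diagonal block of the latter differs from $(1-K/I')(\Id-\one\one^\top/n)$ by $o(1)$ in mean. Since $C_i\one=0$ and $\tr C_i=1-|\varrho_i|^2$,
\[
\frac{\mu_\Gamma}{I'-K}\to\frac{1-\max|\varrho_i|^2}{n-1}
\]
in probability. This limit exceeds $1/(n+\tau_0^2)$ under the stated condition.
\end{proof}

\end{document}
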